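# Optimal Transfer of Ultracold ²³Na⁴⁰K Molecules to their Absolute Ground State with Two Intensity-Limited Lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the highest efficiency with which two lasers of bounded intensity can transfer Feshbach molecules to the ground state through a decaying excited level. For three levels, the optimal pulses consist of at most seven arcs. Beyond a threshold duration we construct them explicitly and prove global optimality. Their efficiency is $T/(T+\tau)+O(T^{-3})$, where $T$ is the duration and $\tau=4\Gamma(\Omega_1^{-2}+\Omega_2^{-2})$. For any number of ground hyperfine levels, we give pulses that leave every unwanted level exactly empty with the same leading loss $\tau/T$. This loss cannot be lowered if the target is the most strongly coupled level. At the couplings used to create ground state ²³Na⁴⁰K, it is 2.2 times smaller than the adiabatic loss of sinusoidal ramps. All results are analytical.

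---

Ultracold gases of polar molecules are commonly made by associating atoms near a Feshbach resonance and applying stimulated Raman adiabatic passage (STIRAP) [1,2]. Park, Will, and Zwierlein created fermionic ²³Na⁴⁰K in its absolute ground state in this way, with a single-pass efficiency of 75% [3]. They also found that the transfer must resolve the ground state hyperfine structure: mixed samples typically decayed more than ten times faster than spin-polarized ones. Degenerate molecular Fermi gases have since been produced [4,5], and each molecule lost in the transfer of such a gas leaves a hole in the Fermi sea. For RbCs, suppression of laser phase noise has raised the efficiency to 98.7(1)%, at which point the available intensity is the limit [6].

The relevant control problem therefore has a decaying intermediate level and a separate intensity limit for each laser. Boscain, Chambrion, and Charlot treated separate limits without decay [7]. Yuan, Koch, Salamon, and Tannor included decay, but removed the limit on one laser to obtain a finite-time solution [8]. They noted that, for infinite duration, the other laser can be lowered when the first one saturates. Stefanatos and Paspalakis included decay with the sum of the two intensities fixed [9]. Leakage to additional levels has been optimized numerically within a family of Gaussian pulses [10]. To our knowledge, the finite-time problem with decay and both limits has remained unsolved.

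Here, we solve this problem and extend the result to hyperfine-resolved transfer. We prove a ceiling on the efficiency of arbitrary pulses [Eq. (3)], find the form of the three-level optimum for all parameters [Eq. (7)], and evaluate it exactly beyond a threshold duration [Eq. (13)]. We then show that perfect hyperfine purity costs nothing at leading order [Eq. (15)]. We report no experiment or simulation, and we do not claim a new measured record.

We consider the Feshbach state, one excited state, and $N$ ground hyperfine states, with amplitudes $f$, $e$, and $g_1,\dots,g_N$. In the rotating-wave approximation,

$$
\dot f=-a^*e,\qquad \dot e=af-b^*\sum_j\alpha_j^*g_j-ke,\qquad \dot g_j=-i\delta_jg_j+\alpha_j\,b\,e. \tag{1}
$$

Initially $f=1$. Spontaneous emission at rate $\Gamma=2k$ removes the molecule. The target has $\alpha_1=1$ and $\delta_1=0$, and the frequencies $\delta_j$ are distinct. The pump and Stokes couplings $a(t)$ and $b(t)$ are arbitrary measurable complex functions, so their phases include all laser detunings and chirps. They obey $|a|\le A=\Omega_1/2$ and $|b|\le B=\Omega_2/2$, where $\Omega_{1,2}$ are the peak Rabi frequencies. The efficiency is $\eta=|g_1(T)|^2$. We define

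$$
W^2=A^2+B^2,\qquad \ell^2=A^{-2}+B^{-2},\qquad \tau=2k\ell^2. \tag{2}
$$

Our first result holds whenever all $|\alpha_j|\le1$. Every pair of pulses then satisfies

$$
\eta\le\frac{T+T_c}{T+T_c+\tau},\qquad T_c=2\ell+\frac{2\pi}{\delta}, \tag{3}
$$

where $\delta$ is the smallest spacing between the $\delta_j$. The term $2\pi/\delta$ is absent for $N=1$.

To prove this, keep the lasers off outside $[0,T]$ and write $P=|f|$, $R=|e|$, and $G^2=\sum_j|g_j|^2$. Let $L_-(t)$ and $L_+(t)$ be the integrals of $2kR^2$ before and after $t$. The Montgomery–Vaughan inequality [11] states that $\int_0^t|\sum_jc_je^{i\delta_js}|^2ds\le(t+2\pi/\delta)\sum_j|c_j|^2$. Its dual form, applied to $g_j=\alpha_j\int_0^te^{-i\delta_j(t-s)}b(s)e(s)\,ds$, gives $G^2\le B^2(t+2\pi/\delta)L_-/2k$ for $t\ge0$. The Cauchy–Schwarz inequality gives $P\le P(\infty)+[A^2(T-t)L_+/2k]^{1/2}$ for $t\le T$.

Set $M=(T+2\pi/\delta+\ell)/\tau$. The interval $T-2kM/A^2\le t\le 2kM/B^2-2\pi/\delta$ has length $\ell$. On it,

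$$
G^2\le ML_-,\qquad P^2\le(1+M)\,[P(\infty)^2+L_+].
$$

The first inequality is trivial for $t<0$, and the second for $t>T$. Since $1-\eta\ge P(\infty)^2+L_-+L_+$, we obtain

$$
(1+M)(1-\eta)\ge P^2+G^2+L_-=1-R^2.
$$

The total loss is at most $1-\eta$, so $R^2\le(1-\eta)/2k\ell$ somewhere in the interval. Inserting this gives Eq. (3).

We now find the exact optimum $\eta_*(T)$ for $N=1$. The population currents from $f$ to $e$ and from $e$ to $g_1$ are bounded in modulus by $2Apr$ and $2Brg$, where $p,r,g\ge0$ are the square roots of the three populations. These square roots are Lipschitz functions. Dividing the currents by $2pr$ and $2rg$, with the quotient set to zero where the denominator vanishes, yields real controls with

$$
\dot p=-ar,\qquad \dot r=ap-bg-kr,\qquad \dot g=br,\qquad |a|\le A,\quad |b|\le B. \tag{4}
$$

Detunings and phase modulation therefore cannot help. The current bounds also hold for a density matrix, so $\eta_*$ remains an upper limit under pure dephasing.

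By Filippov's theorem an optimal control exists [12], and by the reduction above we may take $\psi=(p,r,g)$ nonnegative. Pontryagin's principle [12] supplies an adjoint vector $\lambda$ with

$$
\dot\lambda_p=-a\lambda_r,\qquad \dot\lambda_r=a\lambda_p-b\lambda_g+k\lambda_r,\qquad \dot\lambda_g=b\lambda_r,\qquad \lambda(T)=(0,0,1).
$$

The controls maximize $H=\lambda\cdot\dot\psi$, and both $H=Br(T)$ and $\lambda\cdot\psi=g(T)$ are constant. Where $r>0$, define

$$
\mu=\lambda_r/r,\qquad X=p\mu-\lambda_p,\qquad Y=\lambda_g-g\mu,\qquad \Pi=r\lambda_r.
$$

Maximization means $aX=A|X|$ and $bY=B|Y|$. Direct differentiation gives

$$
H=r(aX+bY)-k\mu r^2,\qquad \dot X=p\dot\mu,\qquad \dot Y=-g\dot\mu,\qquad r^2\dot\mu=k\Pi-H, \tag{5}
$$

$$
\frac{d}{dt}\big(e^{-kt}\dot\mu\big)=\frac{2He^{-kt}\dot r}{r^3},\qquad \dot\Pi=a(p\lambda_r+r\lambda_p)-b(g\lambda_r+r\lambda_g). \tag{6}
$$

These identities force the optimal pair $(a,b)$ to run through the sequence

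$$
(A,0),\ (A,B),\ (a_s,B),\ (A,B),\ (A,b_s),\ (A,B),\ (0,B), \tag{7}
$$

in which some arcs may be absent. The controls $a_s=(Bg+kr)/p$ and $b_s=(Ap-kr)/g$ hold the excited population constant. The proof has four steps.

First, $H>0$ and $r>0$ on $(0,T]$. Suppose $H=0$, so that $r(T)=0$, and take a maximal interval on which $r>0$. There $\mu\propto e^{kt}$ and $A|X|+B|Y|=k\mu r$, so $X$ and $Y$ vanish at both ends. Both are monotone by Eq. (5), so they vanish throughout. Then $\mu=0$ and $\lambda=0$, which is impossible. Hence $H>0$. Near an interior zero of $r$ we would have $\lambda_r\dot r=H+O(r)$, which would make $r$ change sign.

Second, $\lambda$ is nonnegative. By Eq. (5), $e^{-kt}\mu$ strictly decreases to $\mu(T)=0$, so $\mu>0$ on $(0,T)$. If $\lambda_p<0$, then $X>0$ and $a=A$, so $\lambda_p$ stays negative up to $T$. If $\lambda_g<0$, then $Y<0$ and $b=-B$, so $\lambda_g$ stays negative up to $T$. Both cases contradict the final condition.

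Third, $X,Y\ge0$. They never vanish together, because $H>0$. Suppose $\min(X,Y)<0$ on a maximal interval. At its right end, one of the two vanishes and the other is positive.

If $X$ vanishes there, some earlier time has $X<0$, $Y>0$, and $\dot\mu>0$. Going backward, the signs of $X$ and $Y$ persist as long as $\dot\mu>0$. The controls are then $(-A,B)$, so $\dot\Pi\le0$ by Eq. (6), and this in turn preserves $\dot\mu>0$. Thus $a=-A$ back to $t=0$, which gives the contradiction $p>1$. If instead $Y$ vanishes, some earlier time has $X>0$, $Y<0$, and $\dot\mu<0$. The same argument, now with $\dot\Pi\ge0$, gives $b=-B$ back to $t=0$ and the contradiction $g<0$.

Fourth, we order the arcs. Almost everywhere on the set $X=0$, either $p=a=0$, or $\dot\mu=0$. In the latter case Eq. (6) gives $\dot r=0$, so $a=a_s$. Likewise, on the set $Y=0$, either $g=b=0$, or $\dot\mu=0$ and $b=b_s$. Here $b_s>0$, because Eq. (5) gives $2k\mu r=AX\le Ap\mu$. Hence $a,b\ge0$. It follows that $g$ vanishes only on an initial arc $(A,0)$, and $p$ only on a final arc $(0,B)$.

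Between these two arcs, $X$ and $Y$ are strictly monotone, and hence positive, on every open interval where $\dot\mu\ne0$. On such an interval both lasers are at their limits, and

$$
\ddot r+k\dot r+W^2r=0. \tag{8}
$$

Every stationary point of $r$ there is a maximum, so by Eq. (6) $e^{-kt}\dot\mu$ has no local minimum. An interval with $\dot\mu<0$ therefore cannot be bounded by two zeros of $\dot\mu$. Consequently $\dot\mu<0$ only on an initial and a final interval. Between them, $X$ is nondecreasing and $Y$ is nonincreasing. Thus $X$ can vanish only at the start of this middle part, and $Y$ only at its end. This proves Eq. (7).

These necessary conditions have a converse. Suppose that $\psi$ and $\lambda$ solve their equations with $p,r,g>0$ on $(0,T]$, with $X,Y\ge0$, and with $aX=AX$ and $bY=BY$. Suppose also that the pulses begin with $(A,B)$. For any competing solution $(P,R,G)\ge0$ of Eq. (4), set

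$$
V=\frac{\lambda_p}{p}P^2+\frac{\lambda_r}{r}R^2+\frac{\lambda_g}{g}G^2=\mu(P^2+R^2+G^2)-\frac XpP^2+\frac YgG^2 .
$$

Functions linear in the populations have been used to bound other dissipative transfers [13]. Equation (5) gives $\dot\mu-2k\mu=-(AX+BY)/r$, and therefore

$$
\dot V\le-AXr\Big(\frac Pp-\frac Rr\Big)^2-BYr\Big(\frac Gg-\frac Rr\Big)^2\le0. \tag{9}
$$

At early times $r\sim At$ and $g\sim ABt^2/2$, while $R=O(t)$ and $G=O(t^2)$. Hence $V(0^+)=\lambda_p(0)=g(T)$. Since $V(T)=G(T)^2/g(T)$, we conclude that $G(T)\le g(T)$. Such a solution is the global optimum.

We next construct it from the five inner arcs of Eq. (7), labeled I–V. Let $Q(v)=v^2+kv+W^2$, and choose $w>0$ such that $Q>0$ on $[-w,w]$. Define

$$
\sigma=\int_{-w}^{w}\frac{dv}{Q(v)},\qquad \ln\rho=\int_{-w}^{w}\frac{v\,dv}{Q(v)}<0,\qquad \Delta=\frac{2k\rho}{1-\rho^2}\Big(\rho\frac AB+\frac BA\Big), \tag{10}
$$

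and determine $\xi$ and $\gamma$ from $A\xi-B\gamma=k+w$ and $B\xi+A\gamma=\Delta$. A prime will denote the exchange $A\leftrightarrow B$. One checks that $\rho(\Delta+2kA/B)=\Delta'$ and $\rho(\Delta'+2kB/A)=\Delta$.

Let $y$ solve Eq. (8) with $y(0)=0$ and $\dot y(0)=1$, and let $t_w$ be the first time at which $\dot y/y=w$. We require

$$
\Delta\,y(t_w)\ge B/A,\qquad \Delta'\,y(t_w)\ge A/B. \tag{11}
$$

The left sides decrease with $w$ and diverge as $w\to0$, so Eq. (11) holds on an interval $0<w\le w_0$.

On arc I, $r=Ay$, $g=AB\int_0^ty$, and $Bp+Ag=B$. Whenever $b=B$, the quantity $\Phi=[p^2+(g+kr/B)^2]/r^2$ obeys

$$
\dot\Phi=-\frac{2\dot r}{r^3}\,\big[p^2+r^2+g(g+kr/B)\big].
$$

It therefore falls from infinity on $(0,t_w]$. At $t_w$, the point $(p/r,g/r)$ has positive coordinates and lies on the line $A\xi-B\gamma=k+w$. By Eq. (11), its coordinates do not exceed $(\xi,\gamma)$. Hence there is a unique $t_1\le t_w$ with

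$$
\Phi(t_1)=\xi^2+(\gamma+k/B)^2. \tag{12}
$$

Arc I ends at $t_1$, and we write $\gamma_1=g(t_1)/r(t_1)$. Along the circle defined by Eq. (12), $(Ap-Bg)/r$ decreases with $g/r$. At $t_1$ it is at least $k+w$, so $\gamma_1\le\gamma$.

On arc II, $r$ and $\Phi$ are constant, and the state reaches $\psi=r(\xi,1,\gamma)$ after a time $(\gamma-\gamma_1)/B$. The pump $a_s$ rises to $A-w/\xi<A$, so it is admissible. The adjoint equations are solved by $\lambda=\mu_0(p,r,g+2kr/B)$ with a constant $\mu_0>0$. This gives $X=0$, $Y>0$, and $H=k\Pi$.

Arc III lasts a time $\sigma$. The logarithmic derivatives $v=\dot r/r$ and $\nu=\dot\lambda_r/\lambda_r$ both start at $w$, and they obey $\dot v=-Q(v)$ and $\dot\nu=-Q(-\nu)$. Both therefore end at $-w$, while $r$ is multiplied by $\rho$ and $\lambda_r$ by $1/\rho$. Since $Bp+Ag$ and $B\lambda_p+A\lambda_g$ are conserved, the identities below Eq. (10) give the end values

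$$
(\lambda_g,\lambda_r,\lambda_p)=\lambda_r\,(\xi',1,\gamma'),\qquad (g,r,p)=r\,(\xi',1,\gamma'+2k/A).
$$

These are the mirror image of the values at the start of arc III. The mirror symmetry reverses time, exchanges the lasers, and exchanges $\psi$ with $(\lambda_g,\lambda_r,\lambda_p)$; a similar symmetry was used in Ref. [9]. We accordingly take arcs IV and V to be the mirror images of II and I, with durations $(\gamma'-\gamma_1')/A$ and $t_1'$. The scale $\mu_0$ is fixed by $\lambda(T)=(0,0,1)$.

It remains to check the signs. On arc III, $\ln\Pi$ is strictly concave and has equal end values, so $\dot\mu>0$ inside. Thus $X$ rises from zero and $Y$ falls to zero. The end values show that $p,g>0$.

On arc I we have $\dot r>0$ and $\dot\mu(t_1)=0$, so Eq. (6) gives $\dot\mu<0$ before $t_1$. Hence $\mu>0$, $X>0$, and $Y$ increases from $\lambda_g(0)$. Conservation of $\lambda\cdot\psi$ and $B\lambda_p+A\lambda_g$ yields

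$$
A\lambda_g(0)=\mu_0\big[B(1-|\psi|^2)+2kr(A/B-g)\big]_{t=t_1}>0,
$$

because $\dot r>0$ implies $Bg<Ap\le A$. Also $\lambda_r(0)=H/A>0$. The mirror symmetry gives the required signs on arcs IV and V, including $p,r>0$ up to $T$. By Eq. (9), the pulses are globally optimal.

To find their efficiency, note that on arc II $\lambda\cdot\psi=n\lambda_r/r$, where

$$
n=\big[\,|\psi|^2+2krg/B\,\big]_{t=t_1}=1+\frac{2k}{B}\int_0^{t_1}\dot r\,g\,dt\ge1.
$$

On arc IV, $\lambda\cdot\psi=n'r/\lambda_r$. Multiplying these two expressions, and separately adding the five durations, we obtain the exact solution

$$
\boxed{\ \eta_*=n\,n'\rho^2,\qquad T=\frac{\tau\rho^2}{1-\rho^2}+\theta\ } \tag{13}
$$

with

$$
\theta=\sigma-\frac{2w}{W^2}-\frac{2k}{W^2}\,\frac{1-\rho}{1+\rho}+t_1-\frac{\gamma_1}{B}+t_1'-\frac{\gamma_1'}{A}.
$$

The duration is continuous in $w$ and diverges as $w\to0$, so every $T\ge T(w_0)$ is covered. For small $w$, Eq. (10) gives $1-\rho\sim2kw^3/3W^4$ and $\sigma-2w/W^2=O(w^3)$. Equation (12) gives $t_1,t_1'=O(w^3)$. Thus $\theta=O(T^{-1})$ and $nn'=1+O(T^{-3})$, so that

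$$
\eta_*=\frac{T}{T+\tau}+O(T^{-3}). \tag{14}
$$

The two lasers contribute additively to $\tau$. For equal Rabi frequencies, removing one intensity limit as in Ref. [8] underestimates the leading loss by a factor of two.

We now return to $N$ hyperfine levels. For arbitrary $\alpha_j$, arbitrary nonzero $\delta_j$ ($j\ge2$), and all sufficiently large $T$, there are admissible pulses with

$$
g_2(T)=\dots=g_N(T)=0,\qquad \eta=1-\tau/T+O(T^{-2}). \tag{15}
$$

If all $|\alpha_j|\le1$, Eq. (3) shows that no pulses have a smaller leading loss, even if impurities are tolerated. The construction combines input shaping from vibration control [14] with the inverse design of a pump pulse from norm conservation [15].

Fix a small excited amplitude $\epsilon$ and set $\bar A=A-C_1\epsilon$. The constants $C_1$ and $C_2$ are chosen below. We define a reference trajectory starting from $p_0^2=1-C_2\epsilon^2$ and $g_0=0$ by

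$$
\dot p_0=-a_0\epsilon,\qquad \dot g_0=b_0\epsilon,\qquad a_0p_0-b_0g_0=k\epsilon.
$$

We keep $b_0=B$ until $a_0$ reaches $\bar A$, and then keep $a_0=\bar A$ until $b_0$ reaches zero at a time $T_0$. The two stages conserve $p_0^2+(g_0+k\epsilon/B)^2$ and $(p_0-k\epsilon/\bar A)^2+g_0^2$, respectively. Matching them at $\bar Ap_0=Bg_0+k\epsilon$ gives

$$
g_0(T_0)=1-k\ell\epsilon+O(\epsilon^2),\qquad T_0=\ell/\epsilon+O(1). \tag{16}
$$

Outside $[0,T_0]$ we hold $p_0$ and $g_0$ constant, with $b_0=0$. At the switch, $(p_0,g_0)$ tends to $(B,A)/W$ as $\epsilon\to0$. For small $\epsilon$ we therefore have, at all times,

$$
0\le b_0\le B,\qquad b_0\le2Wp_0,\qquad k\epsilon+b_0g_0\le\bar Ap_0. \tag{17}
$$

Let $\langle\cdot\rangle$ denote the average over the $2^{N-1}$ time delays $\sum_{j\ge2}m_j\pi/|\delta_j|$ with $m_j\in\{0,1\}$. The largest delay is $D=\sum_{j\ge2}\pi/|\delta_j|$. With laser 2 off, we first raise $e$ linearly to $\epsilon$ in a time $2\epsilon/A$. This needs $|a|=A/2+O(\epsilon)$ and loses a population $O(\epsilon^3)$. We then restart the clock and, for $0\le t\le T_0+D$, apply

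$$
b=\langle b_0\rangle,\qquad a=\frac Zf,\qquad Z=k\epsilon+b\sum_j\alpha_j^*g_j. \tag{18}
$$

This holds $e=\epsilon$, so $g_1=\langle g_0\rangle$. The amplitudes in Eq. (18) are calculated in advance; no measurement is involved.

Two delays that differ only in $m_j$ drive level $j$ with opposite signs. Their contributions to $g_j$ cancel except over a moving window of length $\pi/|\delta_j|$. Hence $|g_j|\le\pi|\alpha_j|B\epsilon/2|\delta_j|$ at all times, and $g_j=0$ at $t=T_0+D$, for every $j\ge2$.

We must still show that the pump stays within its limit. Norm conservation gives

$$
|f|^2=1-\epsilon^2-2k\epsilon^2t-\sum_j|g_j|^2-O(\epsilon^3).
$$

The reference obeys $p_0^2+g_0^2=1-C_2\epsilon^2-2k\epsilon^2t$ on $[0,T_0]$, and $g_1^2\le\langle g_0^2\rangle$. Therefore

$$
|f|^2\ge\langle p_0^2\rangle+\Big[C_2-1-2kD-\sum_{j\ge2}\Big(\frac{\pi|\alpha_j|B}{2|\delta_j|}\Big)^2-O(\epsilon)\Big]\epsilon^2 .
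$$

For sufficiently large $C_2$, this gives $|f|\ge\langle p_0\rangle>0$. Each delayed copy of $g_0$ differs from $g_1$ by at most $B\epsilon D$. With $\kappa=\sum_{j\ge2}\pi|\alpha_j|^2/2|\delta_j|$, Eq. (17) then implies

$$
|Z|\le\langle k\epsilon+b_0g_0\rangle+bB\epsilon(D+\kappa)\le\big[\bar A+2WB(D+\kappa)\epsilon\big]\,|f|.
$$

The choice $C_1=2WB(D+\kappa)$ ensures $|a|\le A$. The total duration is $T=T_0+D+2\epsilon/A$, and Eq. (15) follows from Eq. (16).

For ²³Na⁴⁰K we use the three-level parameters of Ref. [3]: $\Gamma=2\pi\times9$ MHz, $\Omega_1=0.15\,\Gamma$, and $\Omega_2=0.37\,\Gamma$, read as peak Rabi frequencies in the convention of Eq. (1). They give $\tau=3.66\ \mu$s and $2\ell=0.51\ \mu$s. At $w=0.096\,\Gamma$ one finds $\rho=0.507$, $\sigma=11.7/\Gamma$, and $y(t_w)=1.48/\Gamma$, so Eq. (11) holds. The explicit solution thus covers every $T\ge1.6\ \mu$s, with $\theta\le\sigma+2t_w<0.4\ \mu$s. Equations (3) and (13) then give

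$$
\frac{T-0.4\ \mu\text{s}}{T+3.26\ \mu\text{s}}\le\eta_*\le\frac{T+0.51\ \mu\text{s}}{T+4.17\ \mu\text{s}} .
$$

The three-level optimum passes 75% near $T=11\ \mu$s. It reaches 89% at $30\ \mu$s and 96.5% at $100\ \mu$s.

For comparison, take the sinusoidal ramps $a=A\sin(\pi t/2T)$ and $b=B\cos(\pi t/2T)$. The standard adiabatic estimate of the loss is $2k\int\dot\vartheta^2(a^2+b^2)^{-1}dt$, with $\tan\vartheta=a/b$ [16]. It evaluates to $\tau_{\sin}/T$, where

$$
\frac{\tau_{\sin}}{\tau}=\frac{\pi^2\,(3A^4+2A^2B^2+3B^4)}{32AB\,(A^2+B^2)} .
$$

This ratio is 2.2 for the couplings above, and $\pi^2/8$ for equal couplings.

These efficiencies are properties of the model and are not a forecast for a particular apparatus. Attaining them requires laser noise and scattering from other excited levels to be negligible. The exact cancellation in Eq. (15) requires calibrated couplings and splittings, and its error term is small only for durations well beyond the inverse hyperfine spacing. The jumps in the pulses are not essential, since smooth pulses within the same limits approximate the evolution arbitrarily well.

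In conclusion, we have solved the finite-time Raman transfer problem with a decaying intermediate level and independent limits on both lasers. A single time scale, $\tau=4\Gamma(\Omega_1^{-2}+\Omega_2^{-2})$, sets the optimal loss, and the same leading loss is compatible with a ground state sample in exactly one hyperfine level. This gives experiments both a set of optimal pulses and a bound against which their remaining technical losses can be measured.

---

[1] K. Bergmann, H. Theuer, and B. W. Shore, Rev. Mod. Phys. **70**, 1003 (1998).

[2] K.-K. Ni *et al.*, Science **322**, 231 (2008).

[3] J. W. Park, S. A. Will, and M. W. Zwierlein, Phys. Rev. Lett. **114**, 205302 (2015); arXiv:1505.00473.

[4] A. Schindewolf *et al.*, Nature **607**, 677 (2022).

[5] J. Lin *et al.*, arXiv:2606.14135.

[6] B. P. Maddox *et al.*, Phys. Rev. Lett. **133**, 253202 (2024); arXiv:2407.09119.

[7] U. Boscain, T. Chambrion, and G. Charlot, arXiv:quant-ph/0409022.

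[8] H. Yuan, C. P. Koch, P. Salamon, and D. J. Tannor, Phys. Rev. A **85**, 033417 (2012).

[9] D. Stefanatos and E. Paspalakis, arXiv:2112.13620 and arXiv:2212.13231.

[10] X.-Y. Dong, X.-L. Wang, and W.-L. Ma, arXiv:2604.09196.

[11] H. L. Montgomery and R. C. Vaughan, J. London Math. Soc. (2) **8**, 73 (1974).

[12] U. Boscain, M. Sigalotti, and D. Sugny, PRX Quantum **2**, 030203 (2021).

[13] D. Stefanatos and N. Khaneja, "Semidefinite programming and reachable sets of dissipative bilinear control systems," Proc. 44th IEEE Conference on Decision and Control (2005).

[14] N. C. Singer and W. P. Seering, J. Dyn. Syst. Meas. Control **112**, 76 (1990).

[15] G. S. Vasilev, D. Ljunggren, and A. Kuhn, New J. Phys. **12**, 063024 (2010).

[16] N. V. Vitanov and S. Stenholm, Phys. Rev. A **56**, 1463 (1997).
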